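\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\qf}{\mathfrak{q}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}

\title{Dihedral linking numbers and the congruences\\ of Cappell--Shaneson and Murasugi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cappell--Shaneson conjecture on dihedral linking numbers: if an irregular dihedral cover of a knot is a mod $2$ homology sphere, then the branch curve of index one has linking number $2$ modulo $4$ with every other branch curve. We also prove the converse, that every vector of rational numbers satisfying this congruence occurs. When the cover is an integral homology sphere whose degree is the determinant of the knot, we show that the sum of these linking numbers equals the signature modulo $8$. The modulus is optimal, which settles a problem of Murasugi. Finally, we find further congruences for integral homology spheres, governed by cyclotomic class numbers. The first prime degree in which they appear is $29$.
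\end{abstract}

\section{Introduction}

Linking numbers in branched covers are among the oldest knot invariants that see more than the Alexander polynomial. They go back to Reidemeister and to Bankwitz and Schumann \cite{BS}, and they were a principal tool in Perko's work on the knot tables; see \cite{Perko,HM} and the account in \cite{Cahn}. They also enter formulas for the Rokhlin invariant \cite{CS75,CS84} and for signatures of branched covers of four-manifolds \cite{Kj}. In the dihedral case they have been tabulated for prime knots with at most thirteen crossings \cite{Cahn}. Much less is known about which values they can take.

Let $p=2r+1\geq 3$ be an odd integer. A surjection from the group of a knot $K\subset S^3$ onto the dihedral group of order $2p$ determines a $p$-fold branched cover $M\to S^3$, the \emph{irregular dihedral cover}. The preimage of $K$ consists of a curve $K_0$ of branching index one and curves $K_1,\dots,K_r$ of index two. If $M$ is a rational homology sphere, we call
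\[
v=(v_1,\dots,v_r)\in\Q^r,\qquad v_i=\lk_M(K_0,K_i),
\]
the \emph{linking vector}. It determines all the other linking numbers between branch curves.

Two problems in Kirby's list concern this vector. Cappell and Shaneson conjectured that $v_i\equiv 2 \pmod 4$ for every $i$ whenever $M$ is a mod $2$ homology sphere \cite[Problem 1.25]{Kirby}. The congruence $\sum v_i\equiv p-1\pmod 4$ for the sum, which covers the case $p=3$, goes back to their work \cite{CS75}. The conjecture was also known for two-bridge knots of determinant $p$, where $v_i=\pm2$ \cite{BS,Perko}. For these knots, $\sum v_i$ is the signature $\sigma(K)$, by work of Hartley and Murasugi. Murasugi conjectured that this equality persists as a congruence for every knot of determinant $p$ for which $M$ is an integral homology sphere \cite[Problem 1.26]{Kirby}. To our knowledge, both problems have remained open.

In this article we prove the Cappell--Shaneson conjecture for all odd $p$ (Theorem~\ref{thm:CS}). Under Murasugi's hypotheses, we show that $\sum v_i\equiv\sigma(K)\pmod n$ holds for all knots if and only if $n$ divides $8$ (Theorem~\ref{thm:Mur}). We then classify linking vectors (Theorem~\ref{thm:real}). For mod $2$ homology spheres the Cappell--Shaneson congruence is the only constraint, and for rational homology spheres there is none.

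For integral homology spheres the answer depends on the arithmetic of $p$. Suppose that $p$ is prime and that the real cyclotomic field of conductor $p$ has odd class number. Then all vectors in $(2+4\Z)^r$ occur exactly when the narrow class number is odd as well (Theorem~\ref{thm:int}). Thus all of them occur for primes $p\leq 23$, whereas for $p=29$ there is an additional congruence modulo $8$ (Corollary~\ref{cor:29}).

The congruences are proved on the regular dihedral cover, where the linking numbers are the coefficients of an element $\ell(t)$ of the group ring of a cyclic group. A general position argument shows that $\ell(t)$ is idempotent modulo $2$. To identify the idempotent, we use the fact that, after a surgery, $p$ copies of the cover bound a four-manifold with a free dihedral action. Twisting its intersection form by a reflection gives an even form. The rank of this form yields the Cappell--Shaneson congruence, and its discriminant yields the arithmetic obstruction. The equivariant signature of the same bordism yields Murasugi's congruence. Section~\ref{sec:cong} sets up the bordism and settles the two problems, and Section~\ref{sec:class} contains the classification.

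\subsubsection*{Conventions}
Manifolds and actions are smooth. Three- and four-manifolds are compact and oriented. We write $\Z_{(2)}$ for the ring of rational numbers with odd denominator. Two rational numbers are congruent modulo $2^k$ if their difference lies in $2^k\Z_{(2)}$. The signature is normalized so that the right-handed trefoil has $\sigma=2$. We put
\[
D=\langle t,s\mid t^p,\ s^2,\ stst\rangle,\qquad C=\langle t\rangle .
\]
The involution $t\mapsto t^{-1}$ of $\Q[C]$ is written $a\mapsto\bar a$, and its fixed elements are called \emph{symmetric}. They are central in $\Q[D]$. Finally, $\omega=e^{2\pi i/p}$.

\section{Bordism and congruences for linking numbers}\label{sec:cong}

We begin by transferring the problem to the regular cover. A \emph{colored knot} is an oriented knot $K\subset S^3$ together with a surjection $\rho\colon\pi_1(S^3\setminus K)\to D$. Meridians normally generate the knot group, so they map to reflections. The Seifert longitude lies in the second derived subgroup, so it maps to the identity.

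\begin{cons}[The regular cover]
Let $X\to S^3$ be the regular branched cover defined by $\rho$, with $D$ acting on the left. The preimage of $K$ has $p$ components, the \emph{axes}. Each is the fixed set of one reflection and maps homeomorphically to $K$, from which it takes its orientation. Let $A_0$ be the axis of $s$ and put $A_j=t^jA_0$ for $j\in\Z/p$. Then $A_j$ is the axis of $t^{2j}s$, and $sA_j=A_{-j}$.

The group $C$ acts freely, and $\Sigma=X/C$ is the double branched cover of $K$. The irregular cover is $M=X/\langle s\rangle$, and $K_i$ is the image of $A_i$. Thus $X\to M$ is a double cover branched along $K_0$.
\end{cons}

\begin{lem}\label{lem:hom}
If $M$ is a rational or a mod $2$ homology sphere, then so is $X$. If $M$ is an integral homology sphere, then $C$ acts trivially on $H_*(X;\Z)$ and $|H_1(X;\Z)|=\det(K)/p$.
\end{lem}
\begin{proof}
The mod $2$ statement is the standard fact about double covers branched along a knot. Suppose that $H_1(M)=0$, with coefficients in $\Q$ or $\Z$. By the transfer, the endomorphism $1+s$ of $H_1(X)$ factors through $H_1(M)$. Hence $s$, and with it every reflection, acts by $-1$. It follows that $C$ acts trivially. With rational coefficients this gives $H_1(X)=H_1(\Sigma)=0$. With integer coefficients, the five-term sequence of the covering $X\to\Sigma$ reads
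\[
0=H_2(C)\longrightarrow H_1(X)\longrightarrow H_1(\Sigma)\longrightarrow C\longrightarrow 0 .\qedhere
\]
\end{proof}

For the rest of this section, $M$ is a rational homology sphere. Let $A_0^+$ be a lift of the Seifert longitude that runs parallel to $A_0$, and define
\[
\ell_j=\lk_X(A_0^+,A_j),\qquad \ell(t)=\sum_{j\in\Z/p}\ell_jt^j\in\Q[C].
\]
Then $\lk_X(A_j,A_k)=\ell_{k-j}$ for $j\neq k$, and $\ell(t)$ is symmetric. The projection formula for linking numbers, applied to $X\to M$ and to $X\to S^3$, gives
\begin{equation}\label{eq:v}
v_i=2\ell_i,\qquad \lk_M(K_i,K_k)=\ell_{i-k}+\ell_{i+k},\qquad \ell(1)=0
\end{equation}
for distinct $i,k\in\{1,\dots,r\}$. In particular, $\ell_0=-\sum v_i$.

The next lemma is a three-dimensional form of the classical fact that the fixed set of an involution is characteristic for the twisted intersection form (compare \cite{Arnold}).

\begin{lem}\label{lem:wu}
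Let $g\in D$ be a reflection with axis $A$, and let $c\subset X$ be an oriented knot disjoint from $gc$. Suppose that $X$ is a mod $2$ homology sphere, or that $c$ is null-homologous. Then
\[
\lk_X(c,gc)\equiv\lk_X(c,A)\pmod 2 .
\]
\end{lem}
\begin{proof}
Choose a compact embedded surface $S$ with boundary $c$, orientable in the second case. Make $S$ transverse to $A$, with tangent planes at $S\cap A$ that are not invariant under $g$. Then $S$ and $gS$ are transverse near $A$. Since $g$ acts freely off $A$, a further perturbation makes $S$ transverse to $gS$ and to $gc$ everywhere.

Now $J=S\cap gS$ is a compact one-manifold. The involution $g$ acts on $J$ with finite fixed set $S\cap A$, and it exchanges the two parts $S\cap gc$ and $c\cap gS$ of $\partial J$. Hence $J/\langle g\rangle$ is a compact one-manifold with $|S\cap gc|+|S\cap A|$ boundary points. This number is even, and its two terms compute the two linking numbers modulo $2$.
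\end{proof}

\begin{cons}[Surgery on the axes]
Attach a two-handle to $X\times[0,1]$ along each $A_j\times\{1\}$, framed by $t^jA_0^+$. This gives a bordism $T$ from $X$ to a connected manifold $Y$. The action of $D$ extends to $T$, with each reflection rotating the handle on its axis about the core. The action on $Y$ is free, and $Y/D$ is the zero surgery on $K$. The fixed set of $s$ in $T$ is a disk bounded by $A_0$, and the framing $A_0^+$ extends over this disk.
\end{cons}

The bordism class of $Y$ was studied by Litherland and Wallace \cite{LW}; see also \cite{ARM} for the bordism class of the branched cover itself. We only need a bound on its order.

\begin{lem}\label{lem:bord}
There is a four-manifold $W$ with a free orientation-preserving action of $D$ whose boundary consists of $p$ copies of $Y$.
\end{lem}
\begin{proof}
The bordism group of free actions in dimension three is
\[
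\Omega_3^{\mathrm{SO}}(BD)\cong H_3(D;\Z)\cong\Z/p\oplus\Z/2
\]
\cite{CF}. The second summand is detected by the map to $H_3(D/C;\Z)$. The homomorphism $\pi_1(Y/D)\to D/C$ factors through $H_1(Y/D;\Z)\cong\Z$, and $H_3(\Z;\Z)=0$. So the class of $Y$ lies in the first summand.
\end{proof}

Fix such a $W$, and consider the symmetric bilinear form
\[
b(x,y)=x\cdot sy
\]
on its second homology. With coefficients in $\Z$ or $\F_2$, this form is \emph{even}, meaning that $b(x,x)\equiv0\pmod 2$. Indeed, represent $x$ by a closed surface $S$ in general position. Then $s$ permutes the finite set $S\cap sS$ without fixed points. Evenness of a symmetric form is preserved by extension of scalars.

Let $R$ be an integral domain containing $1/p$ and a $p$th root of unity $\zeta\neq1$. We write $H_*^\zeta(-;R)$ for the direct summand of homology on which $t$ acts by $\zeta$. It is the homology of the corresponding summand of the cellular chain complex. The intersection pairing matches the summands for $\zeta$ and $\zeta^{-1}$, and $s$ exchanges them. Therefore Poincar\'e--Lefschetz duality holds between $H^\zeta_*(W,\partial W;R)$ and $H^\zeta_{4-*}(W;R)$, with $b$ in the role of the intersection form.

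\begin{lem}\label{lem:Y}
Suppose that $X$ is a homology sphere over the fraction field of $R$, and that $H^\zeta_*(X;R)=0$. Then $H^\zeta_0(Y;R)=H^\zeta_3(Y;R)=0$, and there is an exact sequence
\[
0\longrightarrow H^\zeta_2(Y;R)\longrightarrow R\xrightarrow{\ \ell(\zeta)\ }R\longrightarrow H^\zeta_1(Y;R)\longrightarrow0 .
\]
\end{lem}
\begin{proof}
The group $C$ permutes the $p$ handles of $T$ freely. Hence $H_*^\zeta(T)\cong H_*^\zeta(T,X)$ and $H_*^\zeta(T,Y)$ each consist of one copy of $R$ in degree two. The map between them may be computed over the fraction field. There it is induced by the linking matrix $(\ell_{k-j})$ of the framed axes, so it is multiplication by $\ell(\zeta)$. Now use the exact sequence of the pair $(T,Y)$.
\end{proof}

The following parity argument is an instance of the bordism invariance of Lee's semicharacteristic \cite{Lee}.

\begin{lem}\label{lem:parity}
If $R$ is a field of characteristic two, then $H_1^\zeta(Y;R)$ has even dimension.
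\end{lem}
\begin{proof}
Let $I$ be the image of $H_2^\zeta(W)\to H_2^\zeta(W,\partial W)$. Its dimension is the rank of the alternating form $b$ on $H_2^\zeta(W)$, and so is even. Add the dimensions in the exact sequence
\[
0\to I\to H_2^\zeta(W,\partial W)\to H_1^\zeta(\partial W)\to H_1^\zeta(W)\to\cdots\to H_0^\zeta(W,\partial W)\to0 .
\]
Using duality and $H_0^\zeta(\partial W)=0$, we obtain
\[
p\dim H_1^\zeta(Y)\equiv\sum_{i=0}^4\dim H_i^\zeta(W)\pmod 2 .
\]
Each cell of $W/D$ contributes two dimensions to the $\zeta$-summand of the chain complex of $W$. Hence that summand has even Euler characteristic, and the right-hand side is even. The lemma follows because $p$ is odd.
\end{proof}

We can now prove the conjecture of Cappell and Shaneson.

\begin{thm}\label{thm:CS}
If the irregular dihedral cover $M$ of a colored knot is a mod $2$ homology sphere, then $v_i\equiv2\pmod4$ for $i=1,\dots,r$.
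\end{thm}
\begin{proof}
By Lemma~\ref{lem:hom}, $X$ is a mod $2$ homology sphere, so $\ell(t)\in\Z_{(2)}[C]$. Applying Lemma~\ref{lem:wu} to $g=s$ and $c=A_j$ gives $\ell_{2j}\equiv\ell_j\pmod 2$ for $j\neq0$. Therefore
\[
\ell(t)^2=\ell(t^2)=\ell(t)\qquad\text{in }\F_2[C].
\]
Let $\zeta\neq1$ be a $p$th root of unity in $\overline{\F}_2$. Then $\ell(\zeta)$ is $0$ or $1$. If it were $0$, then $H_1^\zeta(Y;\overline{\F}_2)$ would be one-dimensional by Lemma~\ref{lem:Y}, contradicting Lemma~\ref{lem:parity}. So $\ell(\zeta)=1$ for all such $\zeta$, while $\ell(1)=0$ by \eqref{eq:v}.

The element $t+t^2+\dots+t^{p-1}$ takes the same values. Since $p$ is odd, an element of $\F_2[C]$ is determined by its values at the $p$th roots of unity. Hence $\ell_j\equiv1\pmod2$ for all $j\neq0$, and $v_i=2\ell_i\equiv 2\pmod 4$.
\end{proof}

The same bordism answers Murasugi's question.

\begin{thm}\label{thm:Mur}
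Suppose that $M$ is an integral homology sphere. Then the knot $K_0\subset M$ satisfies
\[
\sigma(K_0)=\sigma(K)-\sum_{i=1}^rv_i,\qquad \det(K_0)=\det(K)/p .
\]
If moreover $\det(K)=p$, then
\[
\sum_{i=1}^r v_i\equiv\sigma(K)\pmod 8 .
\]
For each $p$, every multiple of $8$ occurs as $\sigma(K)-\sum v_i$ for a knot satisfying these hypotheses.
\end{thm}
\begin{proof}
For a knot $J$ in an integral homology sphere, choose a four-manifold bounded by the homology sphere and push a Seifert surface of $J$ into it. Cutting along the trace of the push and gluing two copies gives a double branched cover $B_J$. With our normalization, its covering involution has equivariant signature $\sigma(J)$ \cite{Viro}. The fixed surface has normal Euler number $f$ relative to the boundary framing with self-linking number $f$. We will use Novikov additivity and the $G$-signature theorem \cite{AS}. For an orientation-preserving involution of a closed four-manifold, the latter says that the equivariant signature is the normal Euler number of the fixed surface.

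Glue $p$ copies of $-T$ to $W$ to obtain a $D$-manifold $\widehat W$ bounded by $p$ copies of $X$. The group $C$ acts freely on $\widehat W$. The fixed set of $s$, both in $\widehat W$ and in $\widehat W/C$, consists of $p$ disks over which the lifted Seifert framing of $K$ extends. This framing has self-linking number $\ell_0$ in $X$ and $0$ in $\Sigma$. Cap off $\widehat W$ with copies of $-B_{K_0}$, and $\widehat W/C$ with copies of $-B_K$. We obtain
\[
\sign(s,\widehat W)-p\,\sigma(K_0)=-p\,\ell_0,\qquad \sign(s,\widehat W/C)-p\,\sigma(K)=0 .
\]
On a real representation of $D$ without $C$-invariant vectors, $s$ has trace zero, because it exchanges the complex eigenspaces of $t$ in pairs. So only the $C$-invariant part of $H_2(\widehat W;\mathbb R)$ contributes to the equivariant signature, and $\sign(s,\widehat W)=\sign(s,\widehat W/C)$. It follows that $\sigma(K)-\sigma(K_0)=-\ell_0=\sum v_i$.

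The determinant of $K_0$ is $|H_1(X;\Z)|$, which was computed in Lemma~\ref{lem:hom}. If it is $1$, then the symmetrized Seifert form of $K_0$ is even and unimodular, so $8$ divides $\sigma(K_0)$.

For the last assertion, start with the torus knot $T_{2,p}$, which has determinant $p$ and $M=S^3$. Tie a copy of $T_{3,5}$ or of its mirror image into it, inside a small ball, colored by a single reflection. The determinant is unchanged, and the signature changes by $\pm8$. In $M$, one arc of $K_0$ becomes locally knotted, and $r$ balls, each meeting one branch curve in an arc, are replaced by punctured Poincar\'e spheres. This changes neither the homology of $M$ nor the linking numbers. Repeating the operation gives every multiple of $8$.
\end{proof}

\section{Classification of linking vectors}\label{sec:class}

We now construct knots with prescribed linking vectors. The method is surgery on an unknot whose lifts have prescribed linking numbers, as in Levine's realization of Alexander polynomials \cite{Levine}. For dihedral covers, surgeries of this kind were studied in \cite{LW,KM}. Lemma~\ref{lem:wu} determines which linking numbers can be prescribed.

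The starting point is $T_{2,p}$. Its regular cover is $S^3\subset\mathbb C^2$, with $t(z,w)=(\omega z,\omega^{-1}w)$ and $s(z,w)=(w,z)$. The axes are Hopf circles. Hence $M=S^3$ and $\ell_j=1$ for all $j\neq0$.

\begin{lem}\label{lem:surgery}
Let $K$ be a colored knot for which $M$ is a rational homology sphere. Let $\epsilon=\pm1$ and $a\in\Z[C]$. Let $\eta_+,\eta_-\in\Z[C]$ be symmetric elements, invertible in $\Q[C]$, such that
\[
\eta_+(1)=1,\qquad \eta_+-\eta_-\equiv2a^2\pmod 4 .
\]
Then there is a colored knot $K'$ whose irregular cover $M'$ is a rational homology sphere with
\begin{equation}\label{eq:order}
|H_1(M';\Z)|=|H_1(M;\Z)|\cdot\Big|\prod_{i=1}^r\eta_+(\omega^i)\,\eta_-(\omega^i)\Big|,
\end{equation}
and such that, for $j\neq0$, the difference $\ell'_j-\ell_j$ is the coefficient of $t^j$ in
\begin{equation}\label{eq:change}
-\epsilon\left(\frac{(a+\bar a)^2}{2\eta_+}-\frac{(a-\bar a)^2}{2\eta_-}\right).
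\end{equation}
\end{lem}
\begin{proof}
Write $a=\sum a_jt^j$. A suitable product of meridians of the axes is a loop $c$ that is null-homologous in $X$ and has $\lk_X(c,A_j)=a_j$ for all $j$. After a perturbation, $c$ projects homeomorphically to a knot $L\subset S^3\setminus K$. By changing crossings of $L$ with itself, we may assume that $L$ is unknotted in $S^3$. Give $L$ the framing $\epsilon$, let $c^+$ be the corresponding push-off of $c$, and put
\[
\Lambda=\sum_{g\in D}\lk_X(c^+,gc)\,g\in\Z[D].
\]
This element has three properties. The coefficients of $g$ and $g^{-1}$ agree. The sum of all coefficients is $\epsilon$. By Lemma~\ref{lem:wu}, the coefficient of $t^{2j}s$ is congruent to $a_j$ modulo $2$.

Let $e_\pm=(1\pm s)/2$. Since $a^2\equiv\sum a_jt^{2j}\pmod 2$, the element
\[
\Lambda_0=\epsilon(\eta_+e_++\eta_-e_-)=\epsilon\Big(\frac{\eta_++\eta_-}{2}+\frac{\eta_+-\eta_-}{2}\,s\Big)
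\]
lies in $\Z[D]$ and has the same three properties. Hence $\Lambda_0-\Lambda$ is an integer combination of the elements $g+g^{-1}-2$ with $g\in D$.

Each of these elements can be added to $\Lambda$, with either sign, as follows. Put a small kink in $L$ and consider the short arc that guides the crossing change at the kink. This crossing change leaves $L$ unknotted. The same is true after we move the arc by an isotopy of $S^3$ that fixes $L$, and during the isotopy the arc may pass through $K$. Meridians generate the knot group and $\rho$ is onto, so we can arrange that the arc lifts to an arc from $c$ to $gc$. The crossing change along it then adds $\pm(g+g^{-1})$ to $\Lambda$, with the sign determined by the kink. Resetting the framing to $\epsilon$ adds $\mp2$. The homotopy class of $c$ in the complement of the axes is unchanged. We may therefore assume that $\Lambda=\Lambda_0$.

Surgery on $L$ returns $S^3$ and turns $K$ into a colored knot $K'$. Its regular cover is obtained from $X$ by surgery on the $2p$ curves $gc$, and $M'$ is obtained from $M$ by surgery on their $p$ images. All these curves are null-homologous. The linking matrix in $X$ is right multiplication by $\Lambda$ on $\Z[D]$. The linking matrix in $M$ is right multiplication by $\Lambda$ on $(1+s)\Z[D]=(1+s)\Z[C]$. Under the identification of $(1+s)\Q[C]$ with $\Q[C]$, right multiplication by $e_+$ and $e_-$ projects onto the symmetric and antisymmetric elements. Taking the determinant and using $\eta_+(1)=1$ gives \eqref{eq:order}.

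The linking numbers of the surgery curves with $A_j$ are the coefficients of
\[
\sum_{g\in D}\lk_X(gc,A_j)\,g=t^j(1+s)\bar a .
\]
By the usual formula for linking numbers after surgery, $\ell_j-\ell_j'$ is therefore the coefficient of $t^j$ in $(1+s)\bar a\,\Lambda^{-1}a(1+s)$. We have $\Lambda^{-1}=\epsilon(e_+/\eta_++e_-/\eta_-)$ and
\[
(1+s)\,\bar a\,e_\pm\,a\,(1+s)=\pm\tfrac12(a\pm\bar a)^2(1+s).
\]
This gives \eqref{eq:change}.
\end{proof}

We apply the lemma in three ways. Let $i\in\Z/p$ be nonzero, and let $\nu=1+t+\dots+t^{p-1}$. Each of the following moves alters exactly one of the numbers $\ell_1,\dots,\ell_r$, and any one of them can be chosen.
\begin{enumerate}
\item[(A)] Take $a=t^i+t^{-i}$, $\eta_+=1$ and $\eta_-=1-2a^2$. Then $\ell_{\pm2i}$ changes by $-2\epsilon$. The order of $H_1(M)$ is multiplied by an odd number, since $\eta_-\equiv1\pmod2$.
\item[(B)] Take $a=2t^i$, $\eta_+=1$ and $\eta_-=m$, for an integer $m\equiv1\pmod4$. Then $\ell_{\pm2i}$ changes by $-2\epsilon(1-1/m)$. The order of $H_1(M)$ is multiplied by $|m|^r$.
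\item[(C)] Take $a=2(1-t^i)$ and $\eta_+=\eta_-=n+\frac{1-n}{p}\nu$, for a positive integer $n\equiv1\pmod p$. Since $a\nu=0$, the element \eqref{eq:change} equals $-2\epsilon a\bar a/n$. So $\ell_{\pm i}$ changes by $8\epsilon/n$. The order of $H_1(M)$ is multiplied by $n^{2r}$.
\end{enumerate}

\begin{thm}\label{thm:real}
Let $p=2r+1\geq3$ be odd, and let $v\in\Q^r$.
\begin{enumerate}
\item There is a colored knot with linking vector $v$ for which $M$ is a rational homology sphere.
\item There is one for which $M$ is a mod $2$ homology sphere if and only if $v_i\equiv2\pmod4$ for all $i$.
\end{enumerate}
\end{thm}
\begin{proof}
The condition in (2) is necessary by Theorem~\ref{thm:CS}. Moves (A) and (B) keep the order of $H_1(M)$ odd. Together they change any chosen $\ell_i$ by $\pm2/m$ for any odd $m$, hence by any element of $2\Z_{(2)}$. Starting from $T_{2,p}$, we reach every vector $(\ell_1,\dots,\ell_r)$ in $(1+2\Z_{(2)})^r$. This proves (2).

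In move (C), we may take $n$ to be an arbitrarily large power of $2$. So any chosen $\ell_i$ can also be changed by any element of $\Z[1/2]$. Since $2\Z_{(2)}+\Z[1/2]=\Q$, this proves (1).
\end{proof}

We turn to integral homology spheres, and assume from now on that $p$ is prime. Let $F=\Q(\omega+\omega^{-1})$, and let $\Oc$ be its ring of integers. The elements $\theta_i=\omega^i+\omega^{-i}$ with $1\leq i\leq r$ are units. They form a $\Z$-basis of $\Oc$, and their sum is $-1$. We encode the linking vector by
\[
\lambda=\sum_{i=1}^r\frac{v_i}{2}\,\theta_i .
\]
Vectors in $(2+4\Z)^r$ then correspond bijectively to elements of $1+2\Oc$, and $T_{2,p}$ has $\lambda=-1$.

Since $2$ is unramified in $F$, the group $G=(\Oc/4\Oc)^\times$ is a product $G_1\times G^2$. Here $G_1=(1+2\Oc)/4\Oc$ is elementary abelian of order $2^r$, and the subgroup $G^2$ of squares has odd order. Projection to $G_1$ is given by raising to the power $|G^2|$. In particular, it takes classes of units to classes of units.

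\begin{lem}\label{lem:unit}
Suppose that $F$ has odd class number. If $M$ is an integral homology sphere, then $\lambda$ is congruent modulo $4\Oc$ to a unit of $\Oc$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:CS}, we have $\lambda\in1+2\Oc$, and $\ell_0$ is an even integer. Hence $\mu=\ell(\omega)=\lambda+\ell_0$ is nonzero and congruent to $\pm\lambda$ modulo $4$. It suffices to prove the assertion for $\mu$.

By Lemma~\ref{lem:hom}, Lemma~\ref{lem:Y} applies with $\zeta=\omega$ to every localization of $\Z[\omega,1/p]$. In particular, $b$ is nondegenerate on $H=H_2^\omega(W;\Q(\omega))$. Let $\kappa$ be the composite of $s$ with complex conjugation of coefficients. This is a semilinear involution of $H$, and $b(\kappa x,\kappa y)$ is the complex conjugate of $b(x,y)$. So $H$ has a basis fixed by $\kappa$, and the determinant $d$ of $b$ in this basis lies in $F^\times$. It is well defined up to squares in $F^\times$.

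First let $\qf$ be a prime of $F$ not dividing $p$. Take coefficients in the localization of $\Z[\omega]$ at a prime over $\qf$. This is a discrete valuation ring, unramified over $\Oc_\qf$. Lemma~\ref{lem:Y} gives an exact sequence
\[
0\to H_2^\omega(W)\to H_2^\omega(W,\partial W)\to H_1^\omega(\partial W)\to H_1^\omega(W)\to H_1^\omega(W,\partial W)\to0,
\]
whose middle term has length $p\ord_\qf(\mu)$. Let $\tau_i$ be the length of the torsion submodule of $H_i^\omega(W)$. By duality, the torsion submodules of $H_2^\omega(W,\partial W)$ and $H_1^\omega(W,\partial W)$ have lengths $\tau_1$ and $\tau_2$. So the cokernel of $H_2^\omega(W)\to H_2^\omega(W,\partial W)$ has length $\ord_\qf(d)+\tau_1-\tau_2$, and the kernel of $H_1^\omega(W)\to H_1^\omega(W,\partial W)$ has length $\tau_1-\tau_2$. Hence
\begin{equation}\label{eq:ord}
\ord_\qf(d)\equiv\ord_\qf(\mu)\pmod2 .
\end{equation}

Next suppose that $\qf$ divides $2$. Then $\mu$ is a unit in $\Oc_\qf$, so $b$ is even and unimodular on the lattice $H_2^\omega(W;\Oc_\qf[\omega])/\text{torsion}$. This lattice is invariant under $\kappa$. Because $\Oc_\qf[\omega]$ is unramified over $\Oc_\qf$, Galois descent provides a basis of the lattice fixed by $\kappa$. In this basis, $b$ is an even unimodular form over $\Oc_\qf$. Such a form is an orthogonal sum of blocks $\left(\begin{smallmatrix}2\alpha&\beta\\ \beta&2\gamma\end{smallmatrix}\right)$ with $\beta$ a unit, and each block has determinant $-(\beta^2-4\alpha\gamma)$. Thus $\dim H$ is even, and $\delta=(-1)^{\dim H/2}d$ satisfies
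\begin{equation}\label{eq:disc}
\delta\in(F^\times)^2\,(1+4\Oc_\qf)\qquad\text{for all }\qf\mid2 .
\end{equation}

The unique prime of $F$ over $p$ is generated by $(\omega-\omega^{-1})^2=\theta_1^2-4$, which also satisfies \eqref{eq:disc}. After multiplying $\delta$ by this element if necessary, \eqref{eq:ord} shows that $\mu/\delta$ generates the square of a fractional ideal. As the class number is odd, $\mu/\delta$ is a unit $u$ times a square. By \eqref{eq:disc}, the classes of $\mu$ and $u$ agree in $G/G^2$. Since $\mu$ lies in $G_1$, it is the projection of $u$ to $G_1$, which is the class of a unit.
\end{proof}

\begin{thm}\label{thm:int}
Let $p$ be an odd prime such that $F$ has odd class number, and consider colored knots for which $M$ is an integral homology sphere.
\begin{enumerate}
\item The classes of $\lambda$ modulo $4\Oc$ that occur are exactly the classes of the units in $1+2\Oc$.
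\item Every vector in $(2+4\Z)^r$ occurs as a linking vector if and only if the narrow class number of $F$ is odd.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{lem:unit} gives one inclusion in (1). For the other, let $u\in1+2\Oc$ be a unit. Write $u=1-2y(\omega)$, where $y\in\Z[C]$ is symmetric with zero constant term. Squaring permutes the elements of $C$, so there is a symmetric $a\in\Z[C]$ with $a^2\equiv y\pmod2$. Apply Lemma~\ref{lem:surgery} with $\eta_+=1$ and $\eta_-=1-2y$. The factor in \eqref{eq:order} is the absolute norm of $u$, which is $1$. The element \eqref{eq:change} is $-2\epsilon a^2$, so $\lambda$ changes by an element congruent to $u-1$ modulo $4$. Starting from $\lambda=-1$, we obtain the class of $u-2\equiv-u$. This proves (1).

Consider the homomorphism
\[
\psi\colon\Oc^\times/(\Oc^\times)^2\longrightarrow G/G^2
\]
between two groups of order $2^r$. Its kernel consists of the units $u$ for which $F(\sqrt u)/F$ is unramified at all finite primes. Since the class number is odd, every quadratic extension unramified at all finite primes is generated by the square root of a unit. By class field theory, $\psi$ is therefore bijective if and only if the narrow class number is odd.

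If $\psi$ is not surjective, some class in $G_1$ contains no unit, and the corresponding vectors do not occur. Suppose that $\psi$ is surjective. Let $E\subset2\Oc$ be the group generated by the changes of $\lambda$ under the moves just described and under move (C) with $n=1$. These changes do not depend on the knot, are available with both signs, and keep $M$ an integral homology sphere. Surjectivity of $\psi$ gives $E+4\Oc=2\Oc$, hence $E+8\Oc=2\Oc$. Move (C) gives $8\Oc\subset E$. So $E=2\Oc$, and every $\lambda\in1+2\Oc$ occurs.
\end{proof}

\begin{cor}\label{cor:29}
For an odd prime $p\leq23$, the linking vectors of colored knots for which $M$ is an integral homology sphere are exactly the elements of $(2+4\Z)^r$. For $p=29$, every such linking vector satisfies
\[
v_1+v_2+v_3+v_4+v_5+v_7+v_{10}+v_{12}\equiv0\pmod 8 .
\]
\end{cor}
\begin{proof}
We use the class numbers and the facts about cyclotomic units given in \cite{Wash}. The field $\Q(\omega)$ is totally imaginary and is totally ramified over $F$ at $p$. So the narrow class number of $F$ divides the class number of $\Q(\omega)$, which is $1$ or $3$ for $p\leq23$. The first assertion follows from Theorems~\ref{thm:CS} and~\ref{thm:int}.

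For $p=29$, the field $F$ has class number one and $2$ is a primitive root. Hence $\Oc^\times$ is generated by $-1$ and the $\theta_i$. Let $\phi$ be the automorphism $\omega\mapsto\omega^2$. The formula $x^2\equiv\phi(x)(1+2h(x))\pmod4$ defines a homomorphism $h\colon G\to\Oc/2\Oc$, with
\[
h(-1)=1,\qquad h(\theta_i)=\theta_{2i}^{-1},\qquad h(1+2z)=\phi(z).
\]
By Lemma~\ref{lem:unit}, the element $z=(\lambda-1)/2=\sum\frac{v_i+2}{4}\theta_i$ therefore lies, modulo $2$, in the span of $1$ and the conjugates of
\[
\theta_1^{-1}=-(\theta_2+\theta_3+\theta_6+\theta_7+\theta_{10}+\theta_{11}+\theta_{14}).
\]
Label an index $i\equiv\pm2^k\pmod{29}$ by the class of $k$ modulo $7$. The set $P=\{1,2,3,4,5,7,10,12\}$ consists of the indices with labels $0,1,2,5$. The labels that occur an odd number of times in $\theta_1^{-1}$ are $1,2,4$, and Galois conjugation translates labels. Every translate of $\{1,2,4\}$ in $\Z/7$ meets $\{0,1,2,5\}$ in an even number of points. So for each conjugate of $\theta_1^{-1}$, the coordinates indexed by $P$ have even sum. The same holds for $1=-\sum\theta_i$, and hence for $z$. Since $|P|=8$, this is the stated congruence.
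\end{proof}

\section{Discussion}

Section~\ref{sec:cong} settles the problems of Cappell--Shaneson and Murasugi, and Theorem~\ref{thm:real} determines the linking vectors of rational and mod $2$ homology spheres, for every odd $p$. Our description for integral homology spheres is complete only for primes $p$ with odd narrow class number. When the class number of $F$ is odd and the narrow class number is even, Theorem~\ref{thm:int} determines the possible vectors modulo $8$, but we have not excluded further conditions modulo $16$. When the class number is even, the proof of Lemma~\ref{lem:unit} still gives a necessary condition, with generators of square ideals in place of units. We do not know whether that condition is sufficient.

The surgeries of Section~\ref{sec:class} control the homology of $M$, but not its homeomorphism type. It is natural to ask which linking vectors occur for a fixed manifold, and in particular whether every vector realized by an integral homology sphere is already realized with $M=S^3$.

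\end{document}
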